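\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Heights of points of small degree on $X_1(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sum of the conjugates of a non-CM point of degree
$d\le p$ on $X_1(p)$ has N\'eron--Tate height
$O_\eps\bigl(p^{-1+\eps}d^2(h(j)+\log p)\bigr)$. We also show that this
height is at least a fixed multiple of $d\,h(j)$, up to an additive constant
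depending on $p$ and $d$. This reduces the conjectured bound
$p\ll d^{1+\eps}$ for torsion primes to an estimate for that constant,
with no hypothesis on $L$-functions. We do not prove that estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$ of degree $d$.
By Merel's theorem \cite{Me}, the order of a torsion point of $E(K)$ is
bounded in terms of $d$ alone. One would like to know the true size of the
bound, starting with points of prime order.

\begin{definition}
For $d\ge1$, let $S(d)$ be the set of primes that occur as the order of a
rational point on an elliptic curve over a number field of degree $d$.
\end{definition}

The set $S(d)$ was found by Mazur \cite{Ma} for $d=1$, by Kamienny \cite{Kam}
for $d=2$, by Parent \cite{P1} for $d=3$, by Derickx, Kamienny, Stein and
Stoll \cite{DKSS} for $4\le d\le7$, and by Khawaja \cite{Kh} for $d=8$.
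Oesterl\'e's bound
\[ \max S(d)\le(3^{d/2}+1)^2 \]
is proved in \cite[Section 6]{DKSS}. Yap \cite{Y} has given a new proof that
$S(d)$ is finite. An announcement of Alp\"oge, reported in \cite[\S1.4]{Tu},
would imply $\max S(d)\ll d^4$; we do not use it.

The truth is expected to be linear in $d$. Curves with complex multiplication
show that $3d+1\in S(d)$ when this number is prime, and \cite{DKSS} raises the
possibility that $\max S(d)\le3d+1$ for large $d$. Derickx and Stoll \cite{DS}
prove this under conjectures which say that very few newforms of prime level
have unexpectedly large analytic rank. Here we ask what the winding quotient
gives unconditionally in the whole range $d\le p^{1-\eps}$.

For a divisor $x$ on $X_1(p)$, let $\hat h(x)$ be the N\'eron--Tate height of
the class of $x-(\deg x)c$, where $c$ is any cusp. Let $h$ be the absolute
logarithmic Weil height. Our main result is the following.

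\begin{theorem}\label{thm:main}
Let $\eps>0$ and let $p\ge5$ be prime. Let $x$ be the sum of the Galois
conjugates of a non-cuspidal, non-CM point of degree $d\le p$ on $X_1(p)$,
with $j$-invariant $j$. Then
\[ \hat h(x)\ll_\eps \frac{d}{p^{1-\eps}}\cdot d\,\bigl(h(j)+\log p\bigr). \]
\end{theorem}

The second result says that the normal size of $\hat h(x)$ is at least
$d\,h(j)$, up to a constant factor. It is a version for heights of Abramovich's
lower bound for the gonality \cite{Ab}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. For every
prime $p\ge5$ and every $1\le d\le c_0p^2/\log p$ there is a number $C(p,d)$
such that
\[ \hat h(x_1+\dots+x_d)\ge c_0\sum_{i=1}^d h(j(x_i))-C(p,d) \]
for all non-cuspidal points $x_1,\dots,x_d\in X_1(p)(\bar\Q)$.
\end{theorem}

\begin{corollary}\label{cor:red}
If one can take $C(p,d)\le d\,p^{o(1)}$ for $d\le p$, then
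$\max S(d)\ll_\eps d^{1+\eps}$ for every $\eps>0$.
\end{corollary}

\subsection*{The strategy}

As in \cite{Me,DKSS}, we start from the fact that the winding quotient has rank
zero. We use it through heights, in place of formal immersions.

The height of $x$ is a sum of nonnegative contributions, one for each newform
$f$, and only forms with $L(f,1)=0$ contribute. Dividing by $\hat h(x)$ gives
a probability measure on these forms. Its moments are the height pairings of
$x$ with its Hecke translates. Intersection numbers are nonnegative, so these
moments satisfy an \emph{upper} bound. If Theorem~\ref{thm:main} fails, this
bound is nontrivial for the operators $T_N$ with $N$ slightly larger than $p$.

We show that no measure on forms with $L(f,1)=0$ can satisfy such a bound
(Theorem~\ref{thm:crit}). First, the functional equation turns the one-sided
bound into a two-sided one for $N$ close to $p$. This separates the two halves of
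the approximate functional equation of $L(f,1)L(\bar f,1+\beta)$. Then we twist
by products of many auxiliary primes. This produces a system of relations
between positive measures on a triangle, and that system has no nonzero solution.

\subsection*{The structure of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pair} bounds the height
pairing of two distinct points, and Section~\ref{sec:isog} counts the isogenies
between conjugates. Section~\ref{sec:crit} contains the non-vanishing criterion,
from which we deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Theorem~\ref{thm:lower} and Corollary~\ref{cor:red} are proved in
Section~\ref{sec:lower}.

\subsection*{What is new in this paper?}

The new results are Theorems \ref{thm:main}, \ref{thm:lower}
and~\ref{thm:crit}. The closest earlier work known to us is that of Parent
\cite{P2}, who combines the winding quotient with Arakelov theory to bound the
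heights of quadratic points on $X_0(p)$.

Several ingredients are due to others. Proposition~\ref{prop:pair} is a form of
Mumford's inequality \cite{Mu} that is uniform in $p$. Studying the pairings of a
divisor with its Hecke translates place by place goes back to Gross and Zagier
\cite{GZ}. The use of trees in Section~\ref{sec:isog} is due to Elkies \cite{El}.
Section~\ref{sec:lower} is modelled on the eigenvalue bounds of \cite{LY,BLY},
and on the $L^2$ geometry of vortices near the Bradlow limit \cite{BM}.

\subsection*{Why not a near-linear bound?}

Our aim was the bound $\max S(d)\ll d^{1+\eps}$, and we fall short of it. No new
upper bound for $S(d)$ is claimed here. Theorem~\ref{thm:lower} comes from the
ampleness of a line bundle on $X_1(p)^d$, which we prove by complex analysis.
That argument does not produce sections of small height, so it gives no useful
control of $C(p,d)$. This is the only missing step. Note also that the constant
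in Theorem~\ref{thm:main} is not explicit, because Lemma~\ref{lem:rigid} is
proved by compactness.

\section{Preliminaries on modular curves}\label{sec:prelim}

We refer to \cite{DI} for background. Let $p\ge5$ be prime and let $X=X_1(p)$ be
the curve over $\Q$ whose non-cuspidal points are pairs $(E,P)$ with $P$ of
order $p$. The map $j$ has degree $(p^2-1)/2$. There are $(p-1)/2$ cusps of width
$1$, and a set $\mathcal C$ of $(p-1)/2$ cusps of width $p$. For $p\nmid Nb$ we
have the correspondences
\[ T_N(E,P)=\sum_{C\subset E,\ \#C=N}(E/C,P+C),\qquad \dm b(E,P)=(E,bP). \]
They are defined over $\Q$, and $T_N$ has degree $\sigma_1(N)$.

By the Manin--Drinfeld theorem, the class of $x-(\deg x)c$ in
$J_1(p)(\bar\Q)\otimes\R$ does not depend on the cusp $c$, and forming it commutes
with $T_N$ and $\dm b$. We write $(x,y)$ for the N\'eron--Tate pairing of the
classes of two divisors, and we normalize $\hat h(x)=(x,x)$.

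Let $\mathcal F$ be the set of newforms of weight $2$ on $\Gamma_1(p)$. For
$f\in\mathcal F$ we write $a_N=a_N(f)$ for its coefficients and $\chi=\chi_f$ for
its character. We have $|a_N|\le\sigma_0(N)\sqrt N$. With $q=p/4\pi^2$, the function
$\Lambda(f,s)=q^{s/2}\Gamma(s)L(f,s)$ is entire, and
\begin{equation}\label{eq:fe}
 \Lambda(f,1+s)=\eta_f\,\Lambda(\bar f,1-s),\qquad
 |\eta_f|=1,\quad \eta_{\bar f}=\bar\eta_f .
\end{equation}

\begin{proposition}\label{prop:kato}
Let $x$ be a $\Q$-rational divisor on $X$ with $\hat h(x)>0$. There are numbers
$w_f\ge0$ with sum $1$, indexed by the $f\in\mathcal F$ with $L(f,1)=0$, such that
\[ \frac{(T_N\dm bx,x)}{\hat h(x)}=\sum_f w_f\,\chi_f(b)\,a_N(f)
   \qquad(p\nmid Nb). \]
\end{proposition}

\begin{proof}
The adjoints of $T_N$ and $\dm b$ are $\dm N^{-1}T_N$ and $\dm b^{-1}$. So
$J_1(p)(\Q)\otimes\C$ is an orthogonal sum of common eigenspaces, and each system
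of eigenvalues is that of some $f\in\mathcal F$. If $f$ occurs, the factor $A_f$
of $J_1(p)$ has positive rank over $\Q$. By Kato \cite[Cor.~14.3]{Ka}, some
conjugate of $f$ then has central value zero. By Shimura \cite{Sh}, so does $f$.
Let $w_f\hat h(x)$ be the squared norm of the $f$-component of~$x$.
\end{proof}

\section{An upper bound for the height pairing}\label{sec:pair}

All implied constants in this section are absolute. Fix a smooth nonnegative
$2$-form $\omega_1$ of mass $1$ on $\mathbb P^1(\C)$, supported in a closed disc
that avoids $0$, $1728$ and $\infty$. Put $\omega=j^*\omega_1/\deg j$. Let
$G(z,w)$ be the Green function of $\omega$ on $X(\C)$. It is symmetric, it has
singularity $-\log|z-w|$, and
\[ \Delta_zG(z,w)=2\pi(\omega-\delta_w),\qquad \int G(\cdot,w)\,\omega=0 . \]

\begin{lemma}\label{lem:green}\
\begin{enumerate}[\upshape(i)]
\item $G(z,w)\ge-O(p^{-2}\log p)$.
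\item $p\sum_{c\in\mathcal C}G(z,c)\le\log^+|j(z)|+O(1)$.
\item $\int|u-\bar u|^2\omega\ll p^{-2}\int|du|^2$ for every Lipschitz function
 $u\colon X(\C)\to\R$, where $\bar u=\int u\,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\asymp p^2$ be the hyperbolic area of $Y_1(p)(\C)$. By Selberg \cite{Se},
the spectrum of the Laplacian on functions of mean zero lies in $[3/16,\infty)$.
The form $\omega$ is at most $O(1/V)$ times the hyperbolic area form. This
gives~(iii).

The function $G(\cdot,w)$ is superharmonic off the support of $\omega$. By the
minimum principle and symmetry, it is enough to prove (i) for $z$ and $w$ in that
support. Let $k_t$ be the hyperbolic heat kernel and put
\[ G_0(z,w)=2\pi\int_0^\infty\bigl(k_t(z,w)-V^{-1}\bigr)\,dt . \]
Then
\[ G(z,w)=G_0(z,w)-\int G_0(z,\cdot)\,\omega-\int G_0(\cdot,w)\,\omega
   +\iint G_0\,\omega\,\omega . \]
Indeed, the right hand side has the correct Laplacian and mean on $Y_1(p)$. Near
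a cusp it is harmonic and square integrable, so it extends across the cusp.

As $\omega$ is pulled back from level one, each of the last three terms is the
corresponding term at level one divided by $\deg j$. So they are $O(p^{-2})$.
Next, $k_1(z,z)$ is at most the heat kernel of level one, which is bounded on the
support of $\omega$. Hence $|k_t(z,w)-V^{-1}|\ll e^{-3t/16}$ for $t\ge1$. We use
this for $t\ge11\log p$, and $k_t\ge0$ for smaller $t$. This proves~(i).

The sum of $G(z,c)$ over all cusps, weighted by their widths, is the Green
function of $\omega_1$ evaluated at $(j(z),\infty)$. This is $\log^+|j(z)|+O(1)$.
Applying (i) to the cusps of width $1$ gives~(ii).
\end{proof}

\begin{proposition}\label{prop:pair}
If $y,y'\in X(\bar\Q)$ are distinct and non-cuspidal, then
\[ (y,y')\le\frac{2}{p(p-1)}\bigl(h(j(y))+h(j(y'))+O(\log p)\bigr). \]
\end{proposition}

\begin{proof}
Let $c\ne c'$ be in $\mathcal C$, and let $F$ be a number field over which the
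four points are defined. By the formula of Faltings and Hriljac (see \cite{Gr}),
$(y,y')$ is minus the sum of the local pairings $[y-c,y'-c']_v$, with the weights
used to define $h$. We bound the local pairings from below, on average over the
ordered pairs $(c,c')$.

At an archimedean place the local pairing is
\[ G(y,y')-G(y,c')-G(c,y')+G(c,c'). \]
By Lemma~\ref{lem:green}, its average is at least
\begin{equation}\label{eq:local}
 -\frac{2}{p(p-1)}\bigl(\log^+|j(y)|_v+\log^+|j(y')|_v\bigr)
\end{equation}
minus $O(p^{-2}\log p)$.

At the finite places we use the model of $X$ over $\Z$ of Katz and Mazur
\cite[Chapters 10 and 13]{KM}. The cusps in $\mathcal C$ are disjoint sections of
its smooth locus, and $j$ has a pole of order $p$ along each of them. In every
fibre they lie on a single geometrically irreducible component $\Xi$. This is the
whole fibre away from $p$, and the Igusa component at $p$. Extend scalars to
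$\mathcal O_F$ and resolve singularities without changing the smooth locus.

Let $\Phi$ be the $\Q$-divisor in the fibre at $v$, with coefficient zero along
$\Xi$, such that $y-c+\Phi$ has degree zero on every component. Then $\Phi$ has
nonpositive degree on each component other than $\Xi$. The intersection form is
negative definite on the span of these components, so $\Phi$ is effective.
Therefore
\[ (y-c+\Phi)\cdot(y'-c')=y\cdot y'+\Phi\cdot y'-y\cdot c'-c\cdot y'
   \ge-y\cdot c'-c\cdot y' . \]
Moreover, $p\sum_{c\in\mathcal C}y\cdot c$ is at most the order of the pole of
$j(y)$ at $v$, and similarly for $y'$. So the average of the local pairing is at
least \eqref{eq:local}. Now sum over all places.
\end{proof}

\section{Isogenous conjugates}\label{sec:isog}

A Hecke translate of $x$ may contain $x$ itself. We show that this is rare, in
the following sense.

\begin{definition}\label{def:sparse}
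A function $r\colon\Z_{>0}\to\R_{\ge0}$ is \emph{$p$-sparse} if
\begin{enumerate}[(a)]
\item $\sum_N r(N)N^{-7/8}\le\exp\bigl((\log p)^{2/3}\bigr)$, and
\item for all but at most $(\log p)^3$ primes $\ell$, we have $r(\ell^2N)=r(N)$
 for all $N$, and $r(\ell N)=0$ when $\ell\nmid N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sparse}
Let $x$ be as in Theorem~\ref{thm:main}, with $p$ large. There is a $p$-sparse
function $r$ such that, for $N\le p^2$ and $p\nmid Nb$,
\[ T_N\dm bx=mx+y,\qquad 0\le m\le r(N), \]
where $y$ is effective and its support is disjoint from that of $x$.
\end{lemma}

\begin{proof}
Let $(E,P)$ be a point of $x$. For $M\le p^2$, let $n(M)$ be the number of
$\bar\Q$-isomorphism classes of conjugates of $E$ that admit a cyclic isogeny of
degree $M$ to $E$. Put $n(M)=0$ for $M>p^2$, and set
$r(N)=\sum_{e^2\mid N}n(N/e^2)$.

Since $E$ has no CM, an isogeny $E'\to E$ of degree $N$ is unique up to sign. It
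is $e$ times a cyclic isogeny of degree $N/e^2$ for some $e$. As $p\nmid N$, there
is at most one point $(E',P')$ of $X$ that it sends to a given point above $j(E)$.
So $(E,P)$ has multiplicity at most $r(N)$ in $T_N\dm bx$. This divisor is
$\Q$-rational, so all points of $x$ have the same multiplicity.

It remains to show that $r$ is $p$-sparse. For each prime $\ell$, the curves
isogenous to $E$, taken modulo isogenies of degree prime to $\ell$, are the
vertices of an $(\ell+1)$-regular tree \cite{El}. A curve is determined by its
vertices. The degree of the cyclic isogeny between two curves is
$\prod\ell^{\,t_\ell}$, where $t_\ell$ is the distance between their vertices.
The stabilizer $H$ of the isogeny class in $\operatorname{Gal}(\bar\Q/\Q)$ acts
on each tree. Let $v_\ell$ be the vertex of $E$.

For a set $S$ of primes, let $H_S\subseteq H$ be the subgroup that fixes $v_\ell$
for all $\ell\notin S$. Then $[H:H_\emptyset]\le d\le p$. Start with
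$S=\emptyset$. As long as some $M$ with $n(M)>0$ has a prime factor outside $S$,
add all prime factors of $M$ to $S$. Each step strictly enlarges $H_S$, so there
are at most $\log_2p$ steps. We end with a set $S$ of $O((\log p)^2)$ primes that
contains all prime factors of all $M$ with $n(M)>0$. This gives~(b).

The finite orbit $Hv_\ell$ has a centre, which is a vertex or the midpoint of an
edge. All points of the orbit have the same distance from it. So a path of length
$t$ from $v_\ell$ to another point of the orbit starts with $\lceil t/2\rceil$
steps in the direction of the centre. There are therefore at most
$\ell^{\lfloor t/2\rfloor}$ such paths, and
\[ \sum_N\frac{r(N)}{N^{7/8}}
   \le\zeta(7/4)\prod_{\ell\in S}\frac{1+\ell^{-7/8}}{1-\ell^{-3/4}}
   \le\exp\bigl(O((\log p)^{1/2})\bigr). \]
This gives~(a).
\end{proof}

\section{A criterion for non-vanishing}\label{sec:crit}

This section uses only analysis.

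\begin{theorem}\label{thm:crit}
Let $0<\eps\le1/10$ and let $p$ be a prime that is large in terms of $\eps$. Let
$(w_f)_{f\in\mathcal F}$ be nonnegative numbers with sum $1$, and let $r$ be
$p$-sparse. Assume that
\begin{equation}\label{eq:hyp}
 \re\sum_f w_f\,\chi_f(b)\,a_N(f)\le r(N)+\frac{N}{p^{1+\eps}}
 \qquad(N\le p^2,\ p\nmid Nb).
\end{equation}
Then $L(f,1)\ne0$ for some $f$ with $w_f>0$.
\end{theorem}

We begin with a lemma on measures. Fix $0<\delta<1$. For finite positive measures
$\rho_1,\rho_2,\dots$ on the triangle
\[ \mathcal T=\{(u,v):u\ge0,\ v\ge0,\ u+v\le1-\delta\}, \]
we put
\[ A_j(\lambda)=\int e^{-\lambda v}\,d\rho_j,\qquad
   B_j(\lambda)=\int e^{-\lambda(1-u)}\,d\rho_j \]
and
\[ R_j=A_j-(2\lambda)^{j-1}(A_1-B_1)
       -\sum_{i=1}^j\binom ji(2\lambda)^{j-i}B_i . \]
We write $\|\cdot\|$ for the total variation.

\begin{lemma}\label{lem:rigid}
There are $J\ge2$ and $\eta>0$, depending only on $\delta$, such that for all
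$\rho_1,\dots,\rho_J$,
\[ \max_{2\le j\le J}\ \max_{1\le\lambda\le2}|R_j(\lambda)|
   \ge\eta\sum_{j=1}^J\|\rho_j\| . \]
\end{lemma}

\begin{proof}
Suppose not. By weak compactness, for every $J$ there are $\rho_1,\dots,\rho_J$,
not all zero, such that $R_2,\dots,R_J$ vanish on $[1,2]$. These functions are
entire, so they vanish identically. The coefficient of $\lambda$ in $R_j$ gives
\[ \int(1-u-v)\,d\rho_j=2j\,\|\rho_{j-1}\|\qquad(j\ge2). \]
Hence
\begin{equation}\label{eq:growth}
 \|\rho_j\|\le j!\,(2/\delta)^{j-1}\|\rho_1\| .
\end{equation}
In particular $\rho_1\ne0$, and we scale so that $\|\rho_1\|=1$. Letting
$J\to\infty$ along a diagonal subsequence gives an infinite sequence
$(\rho_j)_{j\ge1}$ with $\|\rho_1\|=1$ that satisfies \eqref{eq:growth} and
$R_j=0$ for all $j\ge2$.

For $j\ge1$, let $\alpha_j$ and $\beta_j$ be the images of $\rho_j$ under $v$ and
$1-u$. Their Laplace transforms are $A_j$ and $B_j$. Let $\alpha_0=\beta_0$ be the
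measure on $\R$ with density $t\mapsto\frac12\rho_1\{v\le t\le1-u\}$. Its Laplace
transform is $A_0=B_0=(A_1-B_1)/2\lambda$. Our equations now read
\[ A_j=\sum_{i=0}^j\binom ji(2\lambda)^{j-i}B_i\qquad(j\ge0). \]
By \eqref{eq:growth}, the series $\alpha(z)=\sum\alpha_jz^j/j!$ and
$\beta(z)=\sum\beta_jz^j/j!$ converge in total variation for real $z$ with
$|z|<\delta/2$. The Laplace transform of $\alpha(z)$ is $e^{2\lambda z}$ times
that of $\beta(z)$. So $\alpha(z)$ is the translate of $\beta(z)$ by $-2z$.

Let $t_0$ be the infimum of the union of the supports of the $\alpha_j$ with
$j\ge1$. Since $1-u\ge v$ on $\mathcal T$, all $\beta_j$ with $j\ge0$ are supported
in $[t_0,\infty)$. So $\alpha(z)$ is supported in $[t_0+\delta/2,\infty)$ when
$-\delta/2<z<-\delta/4$. If $\phi$ is a test function supported to the left of
$t_0+\delta/2$, then the power series $\sum\alpha_j(\phi)z^j/j!$ vanishes on an
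interval, so all its coefficients vanish. Thus every $\alpha_j$ is supported in
$[t_0+\delta/2,\infty)$. This contradicts the definition of $t_0$.
\end{proof}

In the rest of this section we prove Theorem~\ref{thm:crit}. We assume
\eqref{eq:hyp} and that $L(f,1)=0$ whenever $w_f>0$, and we derive a contradiction.

Put $\delta=\eps/10$, and take $J$ and $\eta$ from Lemma~\ref{lem:rigid}. Let
$0<\kappa\le\delta/(10J)$ be a constant, depending only on $\eps$, that will be
fixed in the proof of Lemma~\ref{lem:small}. Implied constants and terms $o(1)$ may
depend on $\eps$ and $\kappa$. Choose distinct primes $\ell_1,\dots,\ell_J$ in
$[p^\kappa,2p^\kappa]$ that are not exceptions in
Definition~\ref{def:sparse}(b). Their product $k_0$ is at most $p^{\delta/5}$.
Below, $k$ denotes a divisor of $k_0$, and $b$ is prime to $p$.

For each $f$ we define
\[ D_k(\alpha,\beta)
 =\frac{L(f,1+\alpha)L(\bar f,1+\beta)}{\zeta(1+\alpha+\beta)}
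  \prod_{\ell\mid k}\bigl(a_\ell-\chi(\ell)\ell^{-\alpha}-\ell^{-\beta}\bigr)
 =\sum_{m,n\ge1}\frac{c_k(f;m,n)}{m^{1+\alpha}n^{1+\beta}} . \]
Multiplying out shows that $|c_k(f;m,n)|\ll(kmn)^{1/2+o(1)}$. For $p\nmid mn$ we have
\begin{equation}\label{eq:coef}
 c_k(f;m,n)=\sum_{g\mid\gcd(m,n),\ g\mid k^\infty}
            g\,\bar\chi(n/g)\,a_{kmn/g^2}.
\end{equation}
To check this at a prime $\ell\ne p$, express $a_{\ell^i}$ through the roots of
$T^2-a_\ell T+\ell\chi(\ell)$ and sum the geometric series. One finds that
\[ \sum_{i,i'\ge0}a_{\ell^{i+i'+e}}\,\bar\chi(\ell)^{i'}
   \ell^{-i(1+\alpha)-i'(1+\beta)} \]
is the Euler factor of $L(f,1+\alpha)L(\bar f,1+\beta)$, multiplied by
$1-\ell^{-1-\alpha-\beta}$ if $e=0$, and by
$a_\ell-\chi(\ell)\ell^{-\alpha}-\ell^{-\beta}$ if $e=1$.

We set
\[ \nu_{k,b}(m,n)=-\frac1{mn}\re\sum_f w_f\,\chi_f(b)\,c_k(f;m,n) \]
and write $\nu_{k,b}=\nu_{k,b}^+-\nu_{k,b}^-$ for the decomposition into positive
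and negative parts. The negative parts are small.

\begin{lemma}\label{lem:neg}
With sums taken over $mn\le p^{1+3\delta}$, we have
\[ \sum\nu_{1,b}^-(m,n)\,(mn)^\delta\le p^{o(1)},\qquad
   \sum\nu_{k,b}^-(m,n)\ll p^{-\kappa/2}\quad(k>1). \]
\end{lemma}

\begin{proof}
The terms with $p\mid mn$ contribute $O(p^{-1/2+2\delta})$ to $\sum|\nu_{k,b}|$.
For the other terms we use \eqref{eq:coef} and \eqref{eq:hyp}, noting that
$\sum_{g\mid k^\infty}1/g\le2$. The second summand in \eqref{eq:hyp} contributes
$O(kp^{3\delta-\eps}\log p)=O(p^{-6\delta})$. Both contributions remain bounded
when we include the weight $(mn)^\delta\le p^{2\delta}$.

For $k=1$, the first summand contributes at most
$\sum_{N\le p^2}\sigma_0(N)r(N)N^{\delta-1}\le p^{o(1)}$, weight included. For
$k>1$, we have $r(kN)=0$ unless $N=kN'$, in which case $r(kN)=r(N')$. So the first
summand contributes at most $p^{o(1)}/k\le p^{-\kappa+o(1)}$.
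\end{proof}

The next lemma does not use the vanishing of the central values.

\begin{lemma}\label{lem:gap}
For all $k$ and $b$, we have
$\displaystyle\sum_{p^{1-\delta}<mn\le p^{1+3\delta/2}}|\nu_{k,b}(m,n)|
 \ll p^{-\kappa/2}$.
\end{lemma}

\begin{proof}
In terms of Riemann's function $\xi$, we have
\[ \Psi(s):=2s\,\zeta(1+2s)\,\Gamma(1+s)^2
 =\pi^{1/2+s}\,\xi(1+2s)\cdot\frac{\Gamma(1+s)}{\Gamma(3/2+s)}\cdot\Gamma(1+s). \]
Each of the three factors is the Mellin transform of a nonnegative function; for
$\xi$ see \cite[\S10.1]{Ti}. So $\Psi(s)=\int_0^\infty\psi(t)t^s\,dt/t$ with
$\psi\ge0$, and $\Psi(0)=1$. Mellin inversion gives
$\psi(t)\ll_A\min(t^{1/2},t^{-A})$ for every $A>0$. Put
\[ W(y)=\int_{yp^{-2\delta}}^{yp^{2\delta}}\psi(t)\,\frac{dt}t\ \in[0,1]. \]

By \eqref{eq:fe}, the entire function $\Psi(s)q^sD_1(s,s)(Q^s+Q^{-s})$ is odd. Its
integral along the line $\re s=2$ is therefore zero. We multiply by $\chi(b)a_k$
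and use
\[ a_kD_1(s,s)=\sum_{k_1k_2=k}k_1^{-s}\sum_{e\mid k_1}\chi(e)\,D_{k_2}(s,s). \]
Integrating over $1\le Q\le p^{2\delta}$ against $dQ/Q$ and averaging over $f$ gives
\begin{equation}\label{eq:null}
 \sum_{k_1k_2=k}\ \sum_{e\mid k_1}\ \sum_{m,n}
 \nu_{k_2,be}(m,n)\,W(k_1mn/q)=0 .
\end{equation}
The terms with $mn>p^{1+3\delta}$ contribute $O(1/p)$, by the decay of $W$.

The remaining negative terms contribute $O(p^{-\kappa/2})$. For $k_2>1$ this is
Lemma~\ref{lem:neg}. For $k_2=1$ it follows from that lemma and the bound
$W(kmn/q)\ll(kmn\,p^{2\delta-1})^\delta$. By \eqref{eq:null}, the positive terms
contribute $O(p^{-\kappa/2})$ as well. Finally, $W(mn/q)\ge1/2$ in the range of
the statement, so the terms with $k_1=1$ give the claim.
\end{proof}

From now on, $\sum'$ denotes a sum over $mn\le p^{1-\delta}$. We put
$\|\nu_{k,b}\|=\sum'|\nu_{k,b}(m,n)|$ and
\[ A_{k,b}=\sum\nolimits'\nu_{k,b}(m,n)\,n^{-\beta},\qquad
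   B_{k,b}=\sum\nolimits'\nu_{k,b}(m,n)\,(m/p)^\beta, \]
\[ \theta(k)=\prod_{\ell\mid k}(1-\ell^{-\beta}),\qquad
   \gamma=-(2\pi)^{2\beta}
   \frac{\Gamma(1-\beta)\zeta(1-\beta)}{\Gamma(1+\beta)\zeta(1+\beta)} . \]
For $0<\beta\le1/2$ we have $\gamma\asymp1$ and $\gamma=1+O(\beta)$.

\begin{lemma}\label{lem:rel}
For $1/\log p\le\beta\le\kappa/10$, we have
\begin{equation}\label{eq:rel}
 A_{k,b}=\gamma\sum_{k_1k_2=k}\theta(k_1)\sum_{e\mid k_1}e^\beta B_{k_2,be}
         +O(p^{-\kappa/4}).
\end{equation}
\end{lemma}

\begin{proof}
Let $w_f>0$. The entire function
\[ H(s)=q^s\,\Gamma(1+s)\Gamma(1+\beta+s)\zeta(1+\beta+2s)\,D_k(s,\beta+s) \]
vanishes at $s=0$, because $L(f,1)=0$. Hence
\begin{equation}\label{eq:afe}
 \int_{\re s=2}\bigl(H(s)+H(-s)\bigr)
 \Bigl(1-\frac{4s^2}{\beta^2}\Bigr)\frac{ds}s=0 .
\end{equation}
The quadratic factor is the usual device for cancelling the poles of $\zeta$.
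By \eqref{eq:fe},
\begin{multline*}
 H(-s)=q^{s-\beta}\,\Gamma(1+s)\Gamma(1-\beta+s)\zeta(1-\beta+2s)\\
 \times\sum_{k_1k_2=k}D_{k_2}(s-\beta,s)\prod_{\ell\mid k_1}
 \bigl(\chi(\ell)(\ell^{\beta-s}-\ell^s)+\ell^{-s}-\ell^{s-\beta}\bigr).
\end{multline*}
The last product is a sum of at most $4^J$ terms $\pm\chi(e)t_1^\beta t_2^{-s}$
with $e\mid k_1$ and $t_1,t_2\in[1/k_0,k_0]$. Its value at $s=0$ is
$\theta(k_1)\sum_{e\mid k_1}\chi(e)e^\beta$.

We expand the Dirichlet series in \eqref{eq:afe}, multiply by $\chi(b)$ and
average over $f$. From $H(s)$ we get the terms
$\nu_{k,b}(m,n)\,n^{-\beta}V_+(mn/q)$. From $H(-s)$ we get the terms
$\pm\nu_{k_2,be}(m,n)\,(t_1m/q)^\beta V_-(t_2mn/q)$. Here
\[ V_\pm(y)=\frac1{2\pi i}\int_{\re s=2}\Gamma(1+s)\Gamma(1\pm\beta+s)
   \zeta(1\pm\beta+2s)\Bigl(1-\frac{4s^2}{\beta^2}\Bigr)y^{-s}\,\frac{ds}s . \]
Moving the contour shows that
\[ V_\pm(y)=\Gamma(1\pm\beta)\zeta(1\pm\beta)+O(\beta^{-2}y^{1/2}),\qquad
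   V_\pm(y)\ll_A\beta^{-2}(1+y)^{-A}. \]
The terms with $mn>p^{1+3\delta/2}$ contribute $O(1/p)$. For all other terms,
$(t_1m/q)^\beta\ll p^{\kappa/100}$. Those with $mn>p^{1-\delta}$ contribute
$O(p^{-\kappa/3})$, by Lemma~\ref{lem:gap}. In the remaining ones, the argument of
$V_\pm$ is $O(p^{-4\delta/5})$, and we replace $V_\pm$ by its main term. This
proves \eqref{eq:rel} with error $O(p^{-\kappa/3}(1+M))$, where
$M=\max_{k,b}\|\nu_{k,b}\|$.

It remains to show that $M\le p^{o(1)}$. Take $\beta=1/\log p$ and move the term
with $k_1=1$ to the left. For $mn\le p^{1-\delta}$ we have
\[ n^{-\beta}-\gamma(m/p)^\beta
   =n^{-\beta}\bigl(1-\gamma(mn/p)^\beta\bigr)\asymp1 . \]
So Lemma~\ref{lem:neg} gives
\[ \|\nu_{k,b}\|\ll p^{o(1)}+p^{-\kappa/3}M
   +\sum_{k_2\mid k,\ k_2\ne k}\ \max_{b'}\|\nu_{k_2,b'}\| . \]
Induction on the number of prime factors of $k$ gives
$M\ll p^{o(1)}+p^{-\kappa/3}M$, and the claim follows.
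\end{proof}

\begin{lemma}\label{lem:small}
If $\kappa$ is small enough in terms of $\eps$, then
$\|\nu_{\ell_1,1}\|\ll p^{-\kappa/4}$.
\end{lemma}

\begin{proof}
We view $\nu_{k,b}^+$, restricted to $mn\le p^{1-\delta}$, as a measure on
$\mathcal T$ by writing $(m,n)=(p^u,p^v)$. For $1\le j\le J$ we put
\[ \rho_j=\frac{2^{j-J}}{\kappa^j\binom Jj}
   \sum_k\ \sum_{b\mid k_0/k}\nu_{k,b}^+ , \]
where $k$ runs through the divisors of $k_0$ with exactly $j$ prime factors.

Let $\beta=\lambda/\log p$ with $1\le\lambda\le2$. For a prime $\ell\mid k_0$,
\eqref{eq:rel} reads
\begin{equation}\label{eq:one}
 A_{\ell,b}-\gamma B_{\ell,b}
 =\gamma\,\theta(\ell)\bigl(B_{1,b}+\ell^\beta B_{1,b\ell}\bigr)
  +O(p^{-\kappa/4}).
\end{equation}
So if $k$ has $j\ge2$ prime factors, the term with $k_2=1$ in \eqref{eq:rel} equals
\begin{equation}\label{eq:elim}
 \frac1j\sum_{\ell\mid k}\theta(k/\ell)\sum_{e\mid k/\ell}e^\beta
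 \bigl(A_{\ell,be}-\gamma B_{\ell,be}\bigr)+O(p^{-\kappa/4}).
\end{equation}
After this substitution, \eqref{eq:rel} involves only the $\nu_{k',b'}$ with
$k'>1$. By Lemma~\ref{lem:neg} we may replace these by their positive parts.

For large $p$ we have $1-\ell_i^{-\beta}=\lambda\kappa(1+O(\kappa))$, and both
$\gamma$ and the factors $e^\beta$ with $e\mid k_0$ are $1+O(J\kappa)$. These
implied constants are absolute. We now sum \eqref{eq:rel} over $k$ and $b$ with the
weights that define $\rho_j$. A given $k_2$ with $i\ge1$ prime factors divides
$\binom{J-i}{j-i}$ of the numbers $k$. For each of them, $be$ runs once through
the divisors of $k_0/k_2$. Since
$\binom{J-i}{j-i}\binom Ji=\binom Jj\binom ji$, these terms add up to
$\binom ji(2\lambda)^{j-i}B_i(\lambda)$, up to the errors just described. In the
same way, the terms \eqref{eq:elim} add up to
$(2\lambda)^{j-1}(A_1(\lambda)-B_1(\lambda))$. Hence
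\[ |R_j(\lambda)|\le C_J\,\kappa\sum_{i=1}^J\|\rho_i\|+O(p^{-\kappa/4})
   \qquad(2\le j\le J), \]
where $C_J$ depends only on $J$.

We fix $\kappa$ so that $C_J\kappa\le\eta/2$. Then Lemma~\ref{lem:rigid} gives
$\|\rho_1\|\ll p^{-\kappa/4}$. Together with Lemma~\ref{lem:neg}, this proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Relation \eqref{eq:one} holds for every $\beta$ allowed in Lemma~\ref{lem:rel}. We
take $\ell=\ell_1$, $b=1$ and $\beta=\kappa/10$. By Lemma~\ref{lem:small},
$B_{1,1}+\ell^\beta B_{1,\ell}\ll p^{-\kappa/4}$. We multiply by $p^\beta$ and
bound the negative parts by Lemma~\ref{lem:neg}. This gives
\[ \sum\nolimits'|\nu_{1,1}(m,n)|\,m^\beta\le p^{\kappa\beta+o(1)} . \]
Put $z=p^{\delta/4}$. Since $\kappa<\delta/4$, this estimate and
Lemma~\ref{lem:gap} show that
\begin{equation}\label{eq:tail}
 \sum_{z<m\le p^{1+3\delta/2}}|\nu_{1,1}(m,1)|\ll p^{-c}
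\end{equation}
for some $c=c(\eps)>0$. Note that $c_1(f;m,1)=a_m$.

We remove the terms with $1<m\le z$ by a sieve. Let $Y=p^{1+\delta}$, let $w_f>0$,
and let $t\le z$ be squarefree. Then
\[ \sum_{t\mid m}\frac{a_m}m\exp(-m/Y)
 =\frac1{2\pi i}\int_{\re s=2}\Gamma(s)L(f,1+s)\,t^{-1-s}
  \prod_{\ell\mid t}\bigl(a_\ell-\chi(\ell)\ell^{-s}\bigr)\,Y^s\,ds . \]
The integrand is entire, since $L(f,1)=0$. We move the contour to $\re s=-A$ and
use \eqref{eq:fe}. This bounds the sum by
$O_A((pt^2/Y)^A)=O_A(p^{-A\delta/2})$. Now multiply by the M\"obius function
$\mu(t)$, sum over $t\le z$ and average over $f$. We obtain
\[ \sum_{m\ge1}\nu_{1,1}(m,1)\exp(-m/Y)\sum_{t\mid m,\ t\le z}\mu(t)=o(1). \]
The term with $m=1$ is $-1+o(1)$, and the terms with $1<m\le z$ vanish. The other
terms contribute $o(1)$, by \eqref{eq:tail}, the divisor bound and the decay of
the exponential. This is a contradiction.
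\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=h(j)+\log p$. For a fixed $p$ we have $\hat h(x)\ll_pH$, by the general
theory of heights. So we may take $p$ large and $\eps\le1/10$. Assume that
\[ \hat h(x)\ge p^{-1+2\eps}d^2H . \]

Let $N\le p^2$ and $p\nmid Nb$, and write $T_N\dm bx=mx+y$ as in
Lemma~\ref{lem:sparse}. The Faltings height changes by at most $\frac12\log N$
under an isogeny of degree $N$. So the $j$-invariants of the points of $y$ have
height $O(H)$. Also $\deg y\le\sigma_1(N)d$. Applying
Proposition~\ref{prop:pair} to each point of $y$ and each point of $x$ gives
\[ (T_N\dm bx,x)\le r(N)\,\hat h(x)+O\bigl(\sigma_1(N)\,d^2H/p^2\bigr). \]
For large $p$, the last term is at most $Np^{-1-\eps}\hat h(x)$. So the weights of
Proposition~\ref{prop:kato} satisfy \eqref{eq:hyp}. They are supported on forms
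with $L(f,1)=0$, which contradicts Theorem~\ref{thm:crit}. As $\eps$ was
arbitrary, the theorem follows.
\end{proof}

\section{A lower bound from the spectral gap}\label{sec:lower}

In the next two statements, $X$ is any compact connected Riemann surface, $\omega$
is a smooth nonnegative $2$-form of mass $1$, and $G$ is its Green function. We
take $L^2$ norms of functions and sections with respect to $\omega$, and we use
the conformally invariant $L^2$ norm on $1$-forms. We assume that $\lambda>0$
satisfies
\[ \lambda\,\|u-\bar u\|^2\le\|du\|^2 \]
for all real Lipschitz functions $u$.

\begin{lemma}\label{lem:dbar}
Let $L$ be a hermitian holomorphic line bundle with Chern form $d\cdot\omega$,
where $d\le\lambda/(72\pi)$. Let $s\ne0$ be a holomorphic section. Then every
smooth section $\sigma$ orthogonal to $s$ satisfies
$\lambda\|\sigma\|^2\le36\,\|\bar\partial\sigma\|^2$.
\end{lemma}

\begin{proof}
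We may assume that $\|\sigma\|=\|s\|=1$. Let $(v_1,v_2)$ be uniformly distributed
on the unit sphere of $\C^2$, and put $t=v_1\sigma+v_2s$. Then $\|t\|=1$. If
$m\le1$ is the mean of $|t|$ on $X$, then Kato's inequality
$\bigl|d|t|\bigr|\le|\nabla t|$ gives
\[ \int(|t|-1)^2\omega=2(1-m)\le2(1-m^2)\le\frac2\lambda\|\nabla t\|^2 . \]
We now average over $(v_1,v_2)$. Since $L$ has rank one, the value of $|t|$ at a
given point is distributed like $(|\sigma|^2+|s|^2)^{1/2}|v_1|$. The variance of
$|v_1|$ is $\frac12-\frac49=\frac1{18}$. So the average of the left hand side is at
least $1/9$, and
\[ \|\nabla\sigma\|^2+\|\nabla s\|^2\ge\lambda/9 . \]
By the Bochner--Kodaira identity
$\|\nabla t\|^2=2\|\bar\partial t\|^2+2\pi d\|t\|^2$, the left hand side is
$2\|\bar\partial\sigma\|^2+4\pi d$. The claim follows, because
$4\pi d\le\lambda/18$.
\end{proof}

\begin{proposition}\label{prop:nef}
Assume that $d\le\lambda/(72\pi)$ and $G\ge-1/d$. Let $B$ be a compact connected
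Riemann surface and let $\phi_1,\dots,\phi_d\colon B\to X$ be holomorphic. Let
$\phi\colon B\to\operatorname{Jac}(X)$ be their Abel--Jacobi sum, and let $\Theta$
be a theta divisor. Then
\[ \deg\phi^*\Theta\gg\lambda\sum_{i=1}^d\deg\phi_i , \]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $u(b,z)=-\sum_iG(\phi_i(b),z)$. For fixed $b\in B$, the function $e^u$ is the
norm of the canonical section $s$ of $\mathcal O(\sum\phi_i(b))$, for a metric
with Chern form $d\cdot\omega$. We have $u\le1$, and $\|s\|\ge1$ by Jensen's
inequality.

The function $F(b)=\int e^{2u}\omega$ is smooth and positive on $B$. Use $b$ also
for a local coordinate, with area element $dA$, and put $g=2\partial_bu$. As a
function of $z$, it is smooth except for simple poles at the zeros of $s$. So $gs$
is a smooth section. Let $\sigma$ be its component orthogonal to $s$.

Away from the graphs of the $\phi_i$ we have
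$2\partial_b\bar\partial_bu\,dA=-\pi\sum\phi_i^*\omega$, which does not depend on
$z$. Differentiating under the integral sign therefore gives
\[ \partial_b\bar\partial_b\log F\;dA
   =-\pi\sum_i\phi_i^*\omega+\frac{\|\sigma\|^2}{\|s\|^2}\,dA . \]
The left hand side has integral zero over $B$. We have
$\bar\partial\sigma=(\bar\partial_zg)s$ away from the poles of $g$, so
Lemma~\ref{lem:dbar} yields
\[ \pi\sum_i\deg\phi_i=\int_B\frac{\|\sigma\|^2}{\|s\|^2}\,dA
   \ll\frac1\lambda\int_B\|\bar\partial_zg\|^2\,dA . \]

Let $(\eta_k)$ be an orthonormal basis of the holomorphic $1$-forms on $X$. Off the
diagonal, $\partial_w\bar\partial_zG(w,z)$ is an absolute constant times the
Bergman kernel $\sum_k\eta_k(w)\overline{\eta_k(z)}$. So
$\|\bar\partial_zg\|^2dA$ is an absolute constant times
$\sum_k\bigl|\sum_i\phi_i^*\eta_k\bigr|^2$. Up to another absolute constant, this is
the pull-back under $\phi$ of the translation invariant form that represents
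$\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We return to $X=X_1(p)$. By Lemma~\ref{lem:green}, we can take $\lambda\gg p^2$,
and Proposition~\ref{prop:nef} applies for $d\le c_0p^2/\log p$ if $c_0$ is small.

The function $\hat h(x_1+\dots+x_d)$ is a Weil height on $X^d$ for a line bundle
$\mathcal L$ that is numerically the pull-back of $2\Theta$. The function
$\sum h(j(x_i))$ is a Weil height for an ample line bundle $\mathcal M$. On a curve
$(\phi_1,\dots,\phi_d)\colon B\to X^d$, the degree of $\mathcal M$ is
$\frac12(p^2-1)\sum\deg\phi_i$. So $\mathcal L-2c_0\mathcal M$ is nef, for a small
absolute rational constant $c_0$. Then $\mathcal L-c_0\mathcal M$ is ample, and
its height is bounded below on $X^d(\bar\Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:red}]
Fix $\eps>0$. It suffices to show that for large $p$ there is no non-cuspidal
point of degree $d\le p^{1-\eps}$ on $X_1(p)$. Such a point is not a CM point,
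since CM points have degree $\gg p$ \cite{CCS}. Theorems \ref{thm:main}
and~\ref{thm:lower} give
\[ c_0\,d\,h(j)-C(p,d)\le O_\eps\bigl(p^{-\eps/2}d\,(h(j)+\log p)\bigr). \]
So $h(j)\le p^{o(1)}$ under our assumption. By work of Masser and David
\cite{Mas,Da}, an elliptic curve over a number field of degree $d$ has
$O\bigl(d(h(j)+\log2d)\bigr)$ rational torsion points, with an absolute constant.
Hence $p\le d\,p^{o(1)}$, which is false for large $p$.
\end{proof}

\end{document}
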